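\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\oh}{\mathrm H}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cartan theorems over a limit of Banach algebras]{Cartan theorems for Stein spaces over a direct limit of Banach algebras}
\author{Claude}
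\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines exactly which countable direct limits of Banach algebras can serve as a base for Cartan's theorems A and B. It also proves the extension conjecture of Kashiwara and Vilonen which prompted this question.

Let $A$ be the union of an increasing sequence of Banach algebras $A_n$. Let $\cA_X$ be the sheaf of functions on a complex space $X$ which are locally holomorphic with values in some $A_n$. Such a sheaf occurs in the work of Kashiwara and Vilonen on microdifferential systems~\cite{KV}, where $A$ is the discrete valuation ring (DVR) of series $\sum a_jt^j$ with $|a_j|\le C^{j+1}j!$. Their Conjecture~1.8 predicts that reflexive coherent $\cA_X$-modules extend across analytic sets of codimension three. For $\cO_X$-modules this is due to Trautmann, Frisch--Guenot and Siu~\cite{Tr,FG,Si}.

Bungart~\cite{Bu} proved Cartan theorems for tensor products of ordinary coherent sheaves with a Fr\'echet space, and Leiterer~\cite{Le} treated sheaves resolved by Banach space valued functions. For modules over a genuine direct limit, the strongest result known to us is that of Taskinen and Vilonen~\cite{TV}. They prove both theorems on Stein manifolds when $A\subset\C[[t]]$ is a DVR defined by weighted $\ell^1$-norms subject to five conditions, among them controlled nuclearity and subharmonicity. They expect a similar theory over regular local rings of any dimension. On the linear side, Vogt~\cite{V2} showed that $\bar\partial$ is surjective on smooth functions of one complex variable with values in the dual of a Fr\'echet space exactly when that space has his property (DN).

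We use the dual form of Vogt's property. With $B_n$ the unit ball of $A_n$, it reads
\begin{equation}\tag{DN}\label{DN}
\exists n\ \forall k\ \exists m,C:\qquad B_k\subset C(\tau B_n+\tau^{-1}B_m)\quad\text{for all }\tau\ge1.
\end{equation}
A module is \emph{pseudocoherent} if it locally has arbitrarily long resolutions by free modules of finite rank. When $\cA_X$ is coherent, these are just the coherent modules. The main result (Theorem~\ref{main}) is the following.

\begin{thm*}
Let $A$ be a union of an increasing sequence of Banach algebras and let $X$ be a Stein space of positive dimension. The following are equivalent.
\begin{enumerate}
\item $A$ satisfies \eqref{DN}.
\item $\oh^i(X,\cF)=0$ for $i\ge1$ and every pseudocoherent $\cA_X$-module $\cF$.
\item Every pseudocoherent $\cA_X$-module is generated by its global sections.
\item $\oh^1(X,\cA_X)=0$.
\end{enumerate}
\end{thm*}

The ring need not be local, Noetherian, nuclear or commutative, and $X$ may be singular. Subharmonicity implies \eqref{DN}, so the main theorem of~\cite{TV} is a special case. Subharmonicity cannot simply be dropped: both Cartan theorems fail over the DVR of series of Gevrey order less than one.

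We show that $\cA_X$ is coherent whenever $A$ is a DVR, and also for a class of regular local rings of every dimension which includes the Gevrey rings (Theorem~\ref{coherence}). This gives a higher-dimensional theory of the kind expected in~\cite{TV}. However, there is a two-dimensional regular local ring, nuclear and satisfying \eqref{DN}, for which $\cA_\C$ is not coherent. This is why we work with pseudocoherent modules. Finally, we prove the following (Theorem~\ref{extension}).

\begin{thm*}
Conjecture 1.8 of \cite{KV} is true. It holds over every DVR which is a union of an increasing sequence of Banach algebras.
\end{thm*}

As in the classical theory and in~\cite{TV}, we begin with compact sets and then exhaust $X$. The difficulty is that generators over larger compact sets need coefficients in larger $A_n$. Taskinen and Vilonen let the level vary along $X$ and use $L^2$-estimates. We instead factor matrices in an algebra interpolating between two levels. This yields generators whose transition matrices all have one fixed level.

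Section~\ref{general} collects standard tools. Section~\ref{setup} treats the base rings and coherence. The interpolation algebra is built in section~\ref{levels}, and section~\ref{compact} deals with compact sets. The approximation lemmas of section~\ref{approx} lead to the main theorem in section~\ref{cartan}. Section~\ref{ext} proves the extension conjecture.

\section{Some general results}\label{general}

Complex spaces are second countable and need not be reduced. Algebras are complex and unital, and modules are left modules. The norm of a matrix is the sum of the norms of its entries. We write $\Delta_r$ for the open polydisc of radius $r$ about the origin.

\begin{thm}[Bungart \cite{Bu}]\label{bungart}
Let $E$ be a Banach space. The functor $\cG\mapsto E\hat\otimes\cG$ on coherent analytic sheaves is exact, and $\oh^i(X,E\hat\otimes\cG)=0$ for $i\ge1$ if $X$ is Stein.
\end{thm}

Let $\cA$ be a sheaf of rings. An $\cA$-module $\cF$ is pseudocoherent if, for each $l$, every point has a neighborhood carrying an exact sequence
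\[
\cA^{p_l}\to\dots\to\cA^{p_0}\to\cF\to0 .
\]
If two terms of a short exact sequence are pseudocoherent, so is the third \cite[Expos\'e I, \S2]{SGA}.

\begin{lem}[{\cite[\S4, Theorem 1]{BD}}]\label{renorm}
A bounded multiplicatively closed subset of a Banach algebra lies in the closed unit ball of an equivalent algebra norm.
\end{lem}

The next lemma is the familiar iteration behind Cartan's matrix lemma and Wiener--Hopf factorization.

\begin{lem}\label{factor}
Let $\cB$ be a Banach algebra. Suppose that $\cB=\cB'+\cB''$, where the subspaces $\cB',\cB''$ are complete in norms $\|\cdot\|',\|\cdot\|''$ dominating that of $\cB$. For every sufficiently small $p\times p$ matrix $E$ over $\cB$ there are matrices $G$ over $\cB'$ and $H$ over $\cB''$ with
\[
(1+H)(1-E)=1-G,\qquad \|G\|'<1 .
\]
\end{lem}

\begin{proof}
By the open mapping theorem there is a $c$ such that every matrix $M$ splits as $M'+M''$ with $\|M'\|'+\|M''\|''\le c\|M\|$. Let $\|E\|<1/(2c)$. Put $E_0=E$, split $E_i=G_i+H_i$, and put $E_{i+1}=H_iE$. Then $\|E_{i+1}\|\le\|E_i\|/2$. The sums $G=\sum G_i$ and $H=\sum H_i$ satisfy $G+H=E+HE$ and $\|G\|'\le2c\|E\|<1$.
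\end{proof}

\section{The set up}\label{setup}

A \emph{base ring} is a union $A=\bigcup_{n\ge0}A_n$ of Banach algebras with a common unit and continuous inclusions $A_n\subset A_{n+1}$. By Lemma~\ref{renorm} we may assume that the closed unit balls satisfy $B_n\subset B_{n+1}$. We put
\[
\cA_X=\varinjlim_n A_n\hat\otimes\cO_X ,
\]
the limit being taken in sheaves. Sections of $A_n\hat\otimes\cO_X$ are said to have \emph{level} $n$. Every section has some level near a given compact set. If the inclusions are nuclear, a holomorphic map into $A$ is locally holomorphic into some $A_n$, so $\cA_X$ is the sheaf used in~\cite{KV,TV}.

\begin{lem}\label{push}
Let $\Phi:W\to D$ be a closed embedding of a complex space into a manifold. Then $\cA_D\to\Phi_*\cA_W$ is onto, and $\Phi_*$ preserves pseudocoherence.
\end{lem}

\begin{proof}
Apply Theorem~\ref{bungart} to local free resolutions of $\Phi_*\cO_W$. This gives the first claim and shows that $\Phi_*\cA_W$ is pseudocoherent. Locally, a pseudocoherent $\cF$ is $\cA_W^p/\cF'$ with $\cF'$ pseudocoherent. If $\Phi_*\cF'$ has local resolutions of length $l-1$, a mapping cone gives resolutions of length $l$ for $\Phi_*\cF$. Now use induction on $l$.
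\end{proof}

\subsection{The condition on the base}

For $d>0$ let $I(n,d)$ be the set of $a\in A$ for which there are $m,C$ such that $a\in C(\tau B_n+\tau^{-d}B_m)$ for all $\tau\ge1$. It is a linear subspace containing $A_n$. Reformulations such as the following go back to Vogt~\cite{V1}.

\begin{lem}\label{forms}
Condition \eqref{DN} holds with a given $n$ if and only if $I(n,d)=A$ for some $d>0$. In that case, for all $d>0$ and all $k$ there are $m\ge k$ and $C$ with
\begin{equation}\label{DNd}
B_k\subset C(\tau B_n+\tau^{-d}B_m)\qquad\text{for all }\tau\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Clearly \eqref{DN} gives $I(n,1)=A$. Suppose that $I(n,d)=A$. The absolutely convex sets
\[
S_m=A_k\cap\bigcap_{\tau\ge1}m(\tau B_n+\tau^{-d}B_m),\qquad m>k,
\]
cover $A_k$. As $B_k\subset B_m$, the closure of $S_m$ in $A_k$ lies in $2S_m$. Baire's theorem gives \eqref{DNd} for this $d$. Inserting into \eqref{DNd} the corresponding inclusion for $B_m$ replaces $d$ by $2d$. Hence \eqref{DNd} holds for every $d$.
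\end{proof}

Suppose that $A_n$ is given by the norm $\|\sum a_\alpha t^\alpha\|_n=\sum|a_\alpha|w_n(\alpha)$, where $0<w_{n+1}\le w_n$. Then \eqref{DN} is equivalent to
\begin{equation}\label{DNw}
\exists n\ \forall k\ \exists m,C:\qquad w_n(\alpha)w_m(\alpha)\le Cw_k(\alpha)^2\quad\text{for all }\alpha .
\end{equation}
Indeed, under \eqref{DNw} each $\alpha$ satisfies $w_n\le\tau w_k$ or $w_m\le C\tau^{-1}w_k$, and we split a series accordingly. Conversely, \eqref{DN} applied to $t^\alpha$ gives $w_k^{-1}\le C(\tau w_n^{-1}+\tau^{-1}w_m^{-1})$, and we take $m\ge n$ and $\tau^2=w_n/w_m$.

The subharmonicity condition of~\cite{TV} says that $\log\|t^j\|_h$ is a concave function of $\log h$ for small $h$. For the levels $h=2^{-n}h_0$ it gives $w_0w_{2k}\le w_k^2$, hence \eqref{DN}.

\subsection{Coherence}

The rest of this section is not needed for the main theorem. Consider positive weights $w_n(j)$, non-increasing in $n$, with $w_n(0)=1$ and
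\begin{equation}\label{radial}
w_n(i+j)\le w_n(i)w_n(j),\qquad \forall n\ \exists m,C\ \forall j:\ 2^jw_m(j)\le Cw_n(j+1).
\end{equation}
The norms $\sum|a_\alpha|w_n(|\alpha|)$ define a base ring $A\subset\C[[t_1,\dots,t_r]]$, which we call \emph{radial}.

The weights $2^{-nj}/j!^{s}$, with $s\ge0$, give the series of Gevrey order $s$. They satisfy \eqref{DNw}. The weights $j!^{-n/(n+1)}$ give the series of Gevrey order less than one. They violate \eqref{DNw}. For $r=1$ the latter ring is also defined by $\|t^j\|_h=h^j/j!^{1-h}$, $0<h\le\frac12$, and these norms meet every condition of~\cite{TV} except subharmonicity.

\begin{thm}\label{coherence}
Let $A$ be a base ring which is either a DVR or radial. For every complex space $X$ the sheaf $\cA_X$ is coherent and its stalks are Noetherian local rings. A radial ring is regular local of dimension $r$.
\end{thm}

Coherence for the rings of \cite{KV,TV} is in those papers. Noetherianity of rings of series defined by one logarithmically convex sequence was characterized by Chaumat and Chollet~\cite{CC}.

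\begin{proof}
By a local embedding, $\cA_X$ is a quotient of $\cA_{\C^N}$ by an ideal of finite type. So let $X=\C^N$, with coordinates $z$, and put $R_N=\cA_{X,0}$. A germ whose value is a unit of $A$ is a unit, so $R_N$ is local if $A$ is. We write $\fm$ for the maximal ideal of $A$.

$1^\circ$. Let $A$ be a DVR with uniformizer $t$. The spectrum of $a$ in $A$ is the decreasing intersection of its spectra in the $A_n$, so it is not empty. Hence $A/tA=\C$. The resulting character $\chi$ is continuous on each $A_n$. For the same reason, the spectral radius of $t$ in $A_m$ tends to $0$. Lemma~\ref{renorm}, applied to $\bigcup_j(t/\ep)^jB_k$, gives:
\begin{equation}\label{small}
\begin{gathered}
\text{for all $k$ and $\ep>0$, some $A_m$ has an equivalent algebra norm}\\
\text{with $\|t\|\le\ep$ and $\|a\|\le\|a\|_k$ for $a\in A_k$.}
\end{gathered}
\end{equation}
The projections of the Banach spaces $\{(a,b)\in A_k\times A_m: a-\chi(a)=tb\}$ cover $A_k$. By the theorems of Baire and Banach, $a\mapsto(a-\chi(a))/t$ is bounded from $A_k$ to some $A_m$. Thus $\cA_X=\cO_X\oplus t\cA_X$. Iterating and using $\bigcap t^jA=0$, we get an embedding $\cA_X\subset\cO_X[[t]]$.

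We show by induction on $N$ that $R_N$ is Noetherian. By Cohen's theorem it suffices to find, in each non-zero prime ideal, an element $g$ with $R_N/(g)$ Noetherian. If the prime contains $t$, take $g=t$. Otherwise it contains some $g\notin tR_N$. After a linear change of coordinates and multiplication by a unit,
\[
g=z_N^b+g_0+tg_1,
\]
where $g_0\in\cO_{X,0}$ vanishes on the $z_N$-axis. Let $f\in R_N$, and use the norm $\sum\|a_\alpha\|\rho^\alpha$ on series in $z$. Choose first $\rho_N$, then the other radii, and then a norm as in \eqref{small}, so that $\|f\|<\infty$ and $\|g_0+tg_1\|\le\rho_N^b/2$. On pairs $(q,u)$ with $\deg_{z_N}u<b$, normed by $\rho_N^b\|q\|+\|u\|$, the map $qz_N^b+u$ is a surjective isometry. The map $qg+u$ differs from it by an operator of norm at most $1/2$, so $f$ is in its image. Hence $R_N/(g)$ is finite over $R_{N-1}$.

$2^\circ$. Let $A$ be radial, and let $V\subset\C[[T]]$ be the ring with the same weights in one variable. It contains every series majorized by one of its elements. By \eqref{radial} it is stable under $T\mapsto cT$, and $a/T\in V$ if $a\in V$ and $a(0)=0$. For such $a$ the series $1-a(\ep T)$ is invertible for small $\ep$, and hence so is $1-a$.

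Write $|\cdot|_\rho$ for the weighted $\ell^1$-norm of polyradius $\rho$ on series in $(z,t)$, and $f_j$ for the part of $f$ of degree $j$ in $t$. Then $f\in R_N$ exactly when $[f]=\sum|f_j|_\rho T^j$ lies in $V$ for small $\rho$. Moreover $[fg]$ is majorized by $[f][g]$. It follows that $A$ is local and that $\fm^jR_N$ consists of the elements of order at least $j$ in $t$.

We use a consequence of the Grauert--Hironaka division theorem, see~\cite{Ga}. Given $h_1,\dots,h_p\in\C\{z,t\}$, there are arbitrarily small $\rho$, each with a constant $C$, such that every $u\in(h_1,\dots,h_p)$ of finite norm is $\sum q_ih_i$ with $|q_i|_\rho\le C|u|_\rho$.

Let $I\subset R_N$ be an ideal. Choose $f^1,\dots,f^p\in I$ whose initial forms $h_i$ with respect to $t$, of degrees $d_i$, generate the ideal of initial forms of $I$ in $\C\{z\}[t]$. Given $g\in I$, take $\rho$ as above with $[g],[f^i]\in V$. We cancel the terms of $g$ degree by degree. At step $j$ the remaining term $u_j$ of degree $j$ is $\sum_iq_{ij}h_i$, with $q_{ij}$ homogeneous of degree $j-d_i$ and $|q_{ij}|_\rho\le C|u_j|_\rho$. We subtract $\sum_iq_{ij}f^i$. Then $[u]=\sum|u_j|_\rho T^j$ is majorized by $[g]+a[u]$, where
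\[
a=C\sum_iT^{-d_i}[f^i-h_i]\in TV .
\]
So $[u]$ is majorized by $[g]/(1-a)\in V$. Therefore $\sum_jq_{ij}\in R_N$, and the $f^i$ generate $I$. For $N=0$ we see that $A$ is Noetherian with graded ring $\C[t_1,\dots,t_r]$, hence regular.

$3^\circ$. Coherence follows in both cases by the standard filtered argument, which is also invoked in~\cite{TV}. Let $\cI$ be an ideal of finite type near $x$, and choose $f^i,h_i,d_i$ for $\cI_x$ as above. Successive cancellation and Krull's intersection theorem show that every element of $\cI_x$ of order at least $j$ is $\sum q_if^i$ with $q_i$ of order at least $j-d_i$. So the $f^i$ generate $\cI$ near $x$, and every homogeneous relation among the $h_i$ is the initial form of a relation among the $f^i$. Here the $i$-th basis vector has degree $d_i$.

Take finitely many homogeneous generators of the relations among the $h_i$ over $\cO_{X,x}[t]$. By flatness and Oka's theorem in the variables $(z,t)$, they also generate the relations over $\cO_{X,y}[t]$ for $y$ near $x$. By cancellation and Krull's theorem at $y$, their lifts generate the relations among the $f^i$. Thus $\cI$ is finitely presented.
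\end{proof}

\subsection{An example without coherence}

\begin{prop}
There is a base ring with nuclear inclusions which is regular local of dimension two and satisfies \eqref{DN}, but for which $\cA_\C$ is not coherent.
\end{prop}

\begin{proof}
For $j\ge0$ and $\alpha\in\mathbb N^2$ put
\begin{gather*}
\ep_j=\bigl(\log(j+e^{16})\bigr)^{-1/2},\qquad \psi(\alpha)=\ep_{|\alpha|}\min(\alpha_1,|\alpha|/2),\\
v_n(j)=\exp(-j^{4/3}-nj^{1/3}).
\end{gather*}
We use the weights $w_n(\alpha)=e^{\psi(\alpha)}v_n(|\alpha|)$. For a form $f$ in $t_1,t_2$ put $|f|=\sum|f_\alpha|e^{\psi(\alpha)}$. The function $\psi$ is non-negative and Lipschitz. For forms $f,g$ of degrees $i\le j$ we have
\begin{equation}\label{gain}
|fg|\le C^i|f||g|,\qquad v_n(i+j)\le e^{i(n-j^{1/3}/3)}v_n(i)v_n(j).
\end{equation}
So each $A_n$ is a Banach algebra in an equivalent norm. It is local, since polynomials are dense and $t_1,t_2$ have spectral radius zero. Nuclearity and \eqref{DNw} are clear. As $v_{n+2}(j)\le C_nv_n(j+1)$, shifts of degree and polynomial factors in $j$ cost only finitely many levels. In particular $\fm=(t_1,t_2)$, the graded ring is $\C[t_1,t_2]$, and $\cA_\C/\fm\cA_\C=\cO_\C$.

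$1^\circ$. \emph{$A$ is Noetherian.} Let $b=(t_1-xt_2)g$ be a form of degree $j$, with $x\ne0$. Indexing coefficients by the power of $t_1$, we have
\[
x^{l+1}g_l=-\sum_{i\le l}x^ib_i=\sum_{i>l}x^ib_i .
\]
If $\log|x|\notin(0,\ep_j)$, then $e^{\psi(l,j-l)}|x|^{-l}$ is monotone in $l$, and one of the two sums gives
\begin{equation}\label{division}
|g|\le Cj|b|/|x| .
\end{equation}
For fixed $x$ this applies to all large $j$. Division by $t_1$ or $t_2$ is bounded. Factoring a non-zero form $h$ of degree $d$, we get $|g|\le C_hj^d|hg|$ whenever $\deg hg=j\ge1$.

Let $I\ne0$ be an ideal, and let $h$, of degree $d$, be the greatest common divisor of its initial forms. There is a $k>d$ such that in degrees $j\ge k$ the initial forms are all the multiples of $h$. Choose $f^\beta\in I$ with initial forms $ht^\beta$, where $|\beta|=k-d$. An initial form $u$ of degree $j\ge k$ is $\sum q_\beta ht^\beta$ with $\sum|q_\beta|\le Cj^d|u|$. Take $n$ so large that $\sum_l|f^\beta_{k+l}|v_n(l)<\infty$. For large $j$, \eqref{gain} gives
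\[
\Bigl\|\sum q_\beta(f^\beta-ht^\beta)\Bigr\|_n\le C_nj^de^{-j^{1/3}/3}\|u\|_n\le\tfrac12\|u\|_n .
\]
So, when we cancel the initial forms $u_j$ of an element of $I\cap A_n$ of order at least $k$ one after another, we have $\sum\|u_j\|_n<\infty$. The quotients therefore lie in $A$. Hence $(f^\beta)$ has finite codimension in $I$, and $I$ is finitely generated.

$2^\circ$. \emph{$\cA_\C$ is not coherent.} Let $j=2p$ be large, put $\ep=\ep_j$, and let $F(\zeta)=\exp(\sqrt j\sin(\pi\zeta/\ep))$. On the rectangle $0\le\Re\zeta\le\ep$, $|\Im\zeta|\le1$, we have
\begin{equation}\label{tent}
|F(\zeta)|\le\exp\bigl(p\min(\Re\zeta,\ep-\Re\zeta)\bigr),
\end{equation}
since $\ep^{-1}\cosh(\pi/\ep)=j^{o(1)}$. Let $\Gamma$ be the horizontal part of its oriented boundary. For $|z|<1/2$ put
\[
\gamma_l(z)=\frac1{2\pi i}\int_\Gamma\frac{F(\zeta)e^{-l\zeta}}{\zeta-z}\,d\zeta,\qquad
g^j(z)=e^{-\ep p}\sum_{l=-p}^{p-1}\gamma_l(z)t_1^{p+l}t_2^{p-1-l}.
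\]
The integrand of $\gamma_{l-1}-e^z\gamma_l$ has no pole. Moving the contour to the vertical sides bounds this difference by $C\max(1,e^{-l\ep})$. By \eqref{tent}, $|\gamma_{p-1}|\le C$ and $|\gamma_{-p}|\le Ce^{\ep p}$. Thus $|fg^j|\le Cj$ for $f=t_1-e^zt_2$. On the other hand, Cauchy's formula gives $\gamma_0(\ep/2)=e^{\sqrt j}+O(1/\ep)$.

Let $g=\sum j^{-3}v_0(j)^{-1}g^j$, summed over large even $j$. Then $b=fg$ is a section of level $0$. By \eqref{division}, $g$ is a section off the imaginary axis. For each $n$, the $A_n$-norm of the $j$-th term of $g$ at $\ep_j/2$ tends to infinity. By the maximum principle, $g$ is not a section near any small circle about $0$.

The submodule of $\cA_\C/(f)$ generated by $b$ is supported exactly where $g$ is not a section. This set lies on the imaginary axis and accumulates at $0$, so it is not analytic. If $\cA_\C$ were coherent, Nakayama's lemma would identify it with the support of a coherent $\cO_\C$-module, namely the reduction of the submodule modulo $\fm$.
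\end{proof}

\section{Interpolating between levels}\label{levels}

For a Banach algebra $E$, let $E\langle\rho\rangle$ be the Banach algebra of series $\sum a_\alpha z^\alpha$ in $N$ variables with $\sum\|a_\alpha\|\rho^{|\alpha|}<\infty$. Whenever \eqref{DN} is assumed, we discard finitely many levels so that it holds with $n=0$.

The next proposition splits a function into a part of level $0$ on a smaller polydisc and a part which extends to a larger one. Both parts stay in one Banach algebra, so that Lemma~\ref{factor} applies. The construction is the $J$-method of Lions and Peetre~\cite{LP}.

\begin{prop}\label{split}
Assume \eqref{DN}. Let $k\ge0$ and $0<r<\rho<R$. There are $m\ge k$ and a Banach algebra $\cB$, with continuous inclusions of algebras $A_k\langle\rho\rangle\subset\cB\subset A_m\langle\rho\rangle$, such that
\[
\cB=\bigl(\cB\cap A_0\langle r\rangle\bigr)+\bigl(\cB\cap A_m\langle R\rangle\bigr).
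\]
\end{prop}

\begin{proof}
Choose $d>0$ with $(\rho/r)^d\ge R/\rho$. Take $m,C$ from \eqref{DNd} for the exponent $2d+2$. For $a\in A_0$ and $i\ge0$ put
\[
J_i(a)=\max\bigl(2^{-i}\|a\|_0,\ 2^{di}\|a\|_m\bigr).
\]
Then $J_{i+j}(ab)\le J_i(a)J_j(b)$. So the sequences $(a_i)$ in $A_0$ with $\sum J_i(a_i)<\infty$ form a Banach algebra under convolution. Summation is a continuous homomorphism from this algebra to $A_m$. Its image $A_*$ is a Banach algebra in the quotient norm.

Let $a\in B_k$. Taking $\tau=2^{i/2}$, write $a=b_i+c_i$ with $\|b_i\|_0\le C2^{i/2}$ and $\|c_i\|_m\le C2^{-(d+1)i}$. Put $a_0=b_0$ and $a_i=b_i-b_{i-1}=c_{i-1}-c_i$. Then $a=\sum a_i$ in $A_m$, and $J_i(a_i)\le C'2^{-i/2}$. Hence $A_k\subset A_*$ continuously.

Put $\cB=A_*\langle\rho\rangle$. Each of its elements is a sum $\sum_{i,\alpha}a_{i\alpha}z^\alpha$ with $\sum J_i(a_{i\alpha})\rho^{|\alpha|}<\infty$. If $2^i\le(\rho/r)^{|\alpha|}$, then
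\[
\|a_{i\alpha}\|_0\,r^{|\alpha|}\le J_i(a_{i\alpha})\rho^{|\alpha|}.
\]
Otherwise $2^{di}\ge(R/\rho)^{|\alpha|}$, and then
\[
\|a_{i\alpha}\|_m\,R^{|\alpha|}\le J_i(a_{i\alpha})\rho^{|\alpha|}.
\]
Summing the two kinds of terms separately gives the decomposition.
\end{proof}

\section{Cartan theorems on compact blocks}\label{compact}

Here $A$ is any base ring. A \emph{block} in $\C^N$ is a product of compact convex subsets of $\C$. Sections over a compact set are germs along it. We write finite systems of sections as columns. The following proof is Cartan's classical one, compare~\cite{GR,Le}.

\begin{thm}\label{blocks}
Let $\Phi:W\to D$ be a closed embedding of a complex space into an open neighborhood of a block $Q\subset\C^N$. Let $\cF$ be a pseudocoherent $\cA_W$-module defined near $K=\Phi^{-1}(Q)$. Then:
\begin{enumerate}
\item finitely many sections generate $\cF$ on $K$;
\item $\oh^i(K,\cF)=0$ for $i\ge1$;
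\item if $s$ generates $\cF$ on $K$, every $u\in\cF(K)$ equals $fs$ for a row $f$ over $\cA_{\C^N}(Q)$, acting through $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{push} we may assume that $\Phi$ is the identity. Cohomology on $Q$ commutes with direct limits, so $\oh^i(Q,\cA)=0$ for $i\ge1$ by Theorem~\ref{bungart}. Suppose that (1) holds on $Q$ for all $\cF$. The kernel $\cF'$ of a surjection $\cA^p\to\cF$ is pseudocoherent, and $\oh^i(Q,\cF)\cong\oh^{i+1}(Q,\cF')$ for $i\ge1$. Iterating beyond degree $2N$ gives (2), and (2) for $\cF'$ gives (3).

We prove (1) by induction on the number of functions $\Re z_i,\Im z_i$ which are not constant on $Q$. For a point it is clear. Otherwise let $\ell$ be one of these functions, depending on $z_1$, say. By induction (1) holds on each slice $Q\cap\{\ell=c\}$, hence on a thin slab around it. By compactness it suffices to pass from generators $s'$ on $Q'=Q\cap\{\ell\le c\}$ and $s''$ on $Q''=Q\cap\{\ell\ge c\}$ to generators on $Q$.

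By (3) for the slice, $s'=Ps''$ and $s''=P's'$ near $Q'\cap Q''$, with matrices of some level $n$. Let $U\supset Q$ be a product of bounded convex open sets, and put
\[
U'=U\cap\{\ell<c+\delta\},\qquad U''=U\cap\{\ell>c-\delta\},\qquad U_0=U'\cap U''.
\]
For small $U$ and $\delta>0$, the sections $s',s''$ are defined on $U',U''$, and the two relations hold near $\bar U_0$. Let $\cB,\cB',\cB''$ be the algebras of bounded holomorphic $A_n$-valued functions on $U_0,U',U''$.

We have $\cB=\cB'+\cB''$. To see this, let $\chi(z_1)$ be a smooth function of $\ell$ which is $0$ for $\ell\le c-\delta/2$ and $1$ for $\ell\ge c+\delta/2$. For $f\in\cB$, the Cauchy transform in $z_1$ gives a bounded solution $v$ of $\bar\partial v=f\bar\partial\chi$ on $U$. Then $f=(\chi f-v)+((1-\chi)f+v)$.

By Runge's theorem there is a polynomial matrix $\tilde P$ for which $E=(P-\tilde P)P'$ is as small in $\cB$ as we wish. We have $\tilde Ps''=(1-E)s'$, so Lemma~\ref{factor} gives
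\[
(1+H)\tilde Ps''=(1-G)s'\quad\text{on }U_0 .
\]
The two sides glue to sections over $Q$. They generate $\cF$ on $Q'$, because $1-G$ is invertible over $\cB'$. By symmetry there are also sections over $Q$ which generate on $Q''$.
\end{proof}

\section{Approximation lemmas}\label{approx}

In this section $A$ satisfies \eqref{DN}, $X$ is a Stein space and $\cF$ is pseudocoherent. We exhaust $X$ by analytic polyhedra in the usual way, compare \cite[Chapter IV]{GR}. Thus, for $\nu\ge1$, we have a holomorphic map $\Phi_\nu:X\to\C^{N_\nu}$ and an open set $W_\nu$ on which $\Phi_\nu$ is a closed embedding into $\Delta_2$. For suitable $r_\nu<1$ the sets
\[
U_\nu=W_\nu\cap\Phi_\nu^{-1}(\Delta_{r_\nu}),\qquad K_\nu=W_\nu\cap\Phi_\nu^{-1}(\bar\Delta_1)
\]
satisfy $U_\nu\subset K_\nu\subset U_{\nu+1}$ and cover $X$. Choose $R_\nu>2$ with $\Phi_\nu(K_{\nu+1})\subset\Delta_{R_\nu}$.

Let $\cR_\nu=A_0\hat\otimes\cO(U_\nu)$ be the Fr\'echet algebra of sections of level $0$ on $U_\nu$. Composition with $\Phi_\nu$ maps $A_0\langle r_\nu\rangle$ continuously into $\cR_\nu$, and it maps $A_m\langle R_\nu\rangle$ into $\cA_X(K_{\nu+1})$. We omit it from the notation.

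\begin{lem}\label{linear}
Let $s$ be a column of sections over $K_{\nu+1}$ which generates $\cF$ on $K_\nu$, and let $u\in\cF(K_\nu)$. Then $u=hs+gs$ on $U_\nu$, where $h$ is a row over $\cA_X(K_{\nu+1})$ and $g$ is a row over $\cR_\nu$ in any prescribed neighborhood of $0$.
\end{lem}

\begin{proof}
By Theorem~\ref{blocks}, $u=fs$ with $f$ over $A_k\langle\rho\rangle$ for some $k$ and some $1<\rho<2$. Proposition~\ref{split} gives $f=g+h$ with $g$ over $A_0\langle r_\nu\rangle$ and $h$ over $A_m\langle R_\nu\rangle$. Moving a Taylor polynomial of $g$ into $h$ makes $g$ small.
\end{proof}

\begin{lem}\label{generators}
Let $s$ generate $\cF$ on $K_\nu$. There are generators $s^+$ on $K_{\nu+1}$ and a matrix $T$ over $\cR_\nu$ with $s^+=Ts$ on $U_\nu$.
\end{lem}

\begin{proof}
Take any generators $s'$ on $K_{\nu+1}$. On $K_\nu$ we have $s=Ps'$ and $s'=P's$, with $P,P'$ over some $A_k\langle\rho\rangle$, $1<\rho<2$. Apply Proposition~\ref{split} with the radii $r_\nu<\rho<R_\nu$. The two summands of $\cB$ are complete in the intersection norms.

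If $\tilde P$ is a Taylor polynomial of $P$ of high degree, then $E=(P-\tilde P)P'$ is small in $\cB$, and $\tilde Ps'=(1-E)s$. Lemma~\ref{factor} gives $G$ over $\cB\cap A_0\langle r_\nu\rangle$ and $H$ over $\cB\cap A_m\langle R_\nu\rangle$ such that
\[
\sigma:=(1+H)\tilde Ps'=(1-G)s\quad\text{on }K_\nu .
\]
The first expression defines $\sigma$ on $K_{\nu+1}$. The second shows that $\sigma$ generates on $K_\nu$, since $1-G$ is invertible over $\cB\subset A_m\langle\rho\rangle$.

By Lemma~\ref{linear}, $s'=H'\sigma+G'\sigma$ on $U_\nu$, with $H'$ over $\cA_X(K_{\nu+1})$ and $G'$ over $\cR_\nu$. Let $s^+$ consist of $\sigma$ and $s'-H'\sigma$. It generates on $K_{\nu+1}$, because $s'$ does. On $U_\nu$ its two parts are $(1-G)s$ and $G'(1-G)s$.
\end{proof}

\section{Cartan theorems}\label{cartan}

\begin{thm}\label{main}
Let $A$ be a base ring and $X$ a Stein space.
\begin{enumerate}
\item[(a)] If $A$ satisfies \eqref{DN}, then every pseudocoherent $\cA_X$-module $\cF$ is generated by its global sections and has $\oh^i(X,\cF)=0$ for $i\ge1$.
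\item[(b)] If \eqref{DN} fails and $\dim X>0$, there is an extension $0\to\cA_X\to\cE\to\cA_X\to0$ such that $\cE$ is not generated by its global sections. In particular $\oh^1(X,\cA_X)\ne0$.
\end{enumerate}
\end{thm}

The sheaf $\cE$ is locally free, so this gives the equivalences stated in the introduction.

\subsection{Sufficiency}

We keep the notation of section~\ref{approx}. The next lemma is a Mittag-Leffler argument of the type of Palamodov and Retakh, see~\cite{We}. All limits are taken among coefficients, so no topology on $\cF$ is needed.

By Lemma~\ref{generators} there are generators $s_\nu$ on $K_\nu$ and matrices $T_\nu$ over $\cR_\nu$ with $s_{\nu+1}=T_\nu s_\nu$ on $U_\nu$.

\begin{lem}\label{ML}
Let $u\in\cF(K_1)$, and let $\xi_\nu\in\cF(K_\nu)$ for $\nu\ge1$. There are $\eta_\nu\in\cF(U_\nu)$ with $\eta_{\nu+1}-\eta_\nu=\xi_\nu$ on $U_\nu$ and $\eta_1=u-cs_1$, where $c$ is a row over $\cR_1$ in any prescribed neighborhood of $0$.
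\end{lem}

\begin{proof}
Fix $\ep>0$ and translation invariant metrics on the spaces of rows over the $\cR_\mu$. Put $v_1=u$. Lemma~\ref{linear} gives, successively, $v_{\nu+1}\in\cF(K_{\nu+1})$ and rows $g_\nu$ over $\cR_\nu$ with
\[
v_\nu+\xi_\nu=v_{\nu+1}+g_\nu s_{\nu+1}\quad\text{on }U_\nu .
\]
We take $g_\nu$ so small that, for each $\mu\le\nu$, the row $g_\nu T_\nu\cdots T_\mu$ over $\cR_\mu$ is within $\ep2^{-\nu}$ of $0$. Then
\[
c_\mu=\sum_{\nu\ge\mu}g_\nu T_\nu\cdots T_\mu
\]
converges, and $c_\mu=(g_\mu+c_{\mu+1})T_\mu$. Hence $c_\mu s_\mu-c_{\mu+1}s_{\mu+1}=g_\mu s_{\mu+1}$ on $U_\mu$. The sections $\eta_\mu=v_\mu-c_\mu s_\mu$ have the required differences, and $c_1$ is within $\ep$ of $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Represent a class in $\oh^i(X,\cF)$ by a cocycle $\alpha$ in a flabby resolution. By Theorem~\ref{blocks}, $\alpha=d\beta_\nu$ near $K_\nu$.

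If $i\ge2$, the same theorem gives $\beta_{\nu+1}-\beta_\nu=d\gamma_\nu$ near $K_\nu$. We extend $\gamma_\nu$ to $X$ and replace $\beta_{\nu+1}$ by $\beta_{\nu+1}-d\gamma_\nu$. After doing so successively, the $\beta_\nu$ glue. If $i=1$, apply Lemma~\ref{ML} to $\xi_\nu=\beta_{\nu+1}-\beta_\nu\in\cF(K_\nu)$. Then the $\beta_\nu-\eta_\nu$ glue. In both cases $\alpha$ is a coboundary.

Given $x\in X$, choose the exhaustion with $x\in U_1$. Apply Lemma~\ref{ML} with all $\xi_\nu=0$ to each entry $u$ of $s_1$. We obtain global sections which equal $(1-C)s_1$ on $U_1$, where $C$ is a matrix over $\cR_1$ with $\|C(x)\|_0<1$. The germ of $1-C$ at $x$ is invertible, so these sections generate $\cF_x$.
\end{proof}

\subsection{Necessity}

We first record what analytic continuation does to levels.

\begin{lem}\label{propagate}
Let $\Omega$ be a connected complex manifold, $V\subset\Omega$ a non-empty open set and $p\in\Omega$. There is a $d>0$ such that, for all $m\ge n$, the following holds. If $G:\Omega\to A_m$ is bounded and holomorphic and $G(V)$ is bounded in $A_n$, then $G(p)\in I(n,d)$.
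\end{lem}

\begin{proof}
The three circles theorem along a chain of balls gives $0<\theta<1$ such that $|F(p)|\le(\sup_V|F|)^\theta(\sup_\Omega|F|)^{1-\theta}$ for bounded $F\in\cO(\Omega)$. Put $d=\theta/(1-\theta)$. For $y\in A_m'$ and $\tau\ge1$ we get
\[
|y(G(p))|\le C\bigl(\sup_{B_n}|y|\bigr)^\theta\bigl(\sup_{B_m}|y|\bigr)^{1-\theta}\le C\bigl(\tau\sup_{B_n}|y|+\tau^{-d}\sup_{B_m}|y|\bigr).
\]
By the Hahn--Banach theorem, $G(p)$ lies in the closure of $C(\tau B_n+\tau^{-d}B_m)$ in $A_m$, hence in $2C(\tau B_n+\tau^{-d}B_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $Z$ be the regular locus of a reduced irreducible component of $X$ of positive dimension. It is a connected manifold, and it is not relatively compact in $X$. Fix $x\in Z$ and a coordinate ball $V\Subset Z$ about $x$. We construct inductively a new exhaustion of $X$ by relatively compact open sets $U_\nu\supset\bar V$, together with functions $\phi_\nu\in\cO(U_\nu)$ and elements $a_\nu\in A$.

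Given $U_\nu$, choose a point of $Z$ outside the holomorphic hull of $\bar U_\nu$. There is a $w\in\cO(X)$ which equals $1$ at this point and has $|w|<1$ on $U_\nu$. Put $\phi_\nu=\log(1-w)$. The connected manifold $Z\setminus\{w=1\}$ contains a loop $\gamma$, based at $x$, along which $1-w$ has winding number $l_\nu\ne0$. Choose $U_{\nu+1}\supset\bar U_\nu\cup\gamma$.

Lift $\gamma$ to the universal cover of the component of $(Z\cap U_{\nu+1})\setminus\{w=1\}$ containing $x$. Let $p_\nu$ be the end point of the lift, and identify $V$ with its lift at the initial point. Let $\Omega_\nu$ be a relatively compact connected open subset of the cover containing $V$ and $p_\nu$. Lemma~\ref{propagate} gives an exponent $d_\nu$ for $(\Omega_\nu,V,p_\nu)$. Choose $n_\nu\ge\nu$ with $a_1,\dots,a_{\nu-1}\in A_{n_\nu}$. Since \eqref{DN} fails, Lemma~\ref{forms} provides
\[
a_\nu\notin I(n_\nu,d_\nu).
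\]

For open $U\subset X$, let $\cE(U)$ consist of the families $(f,\eta_1,\eta_2,\dots)$ with $f\in\cA_X(U)$, $\eta_\nu\in\cA_X(U\cap U_\nu)$ and
\[
\eta_{\nu+1}-\eta_\nu=fa_\nu\phi_\nu\quad\text{on }U\cap U_\nu .
\]
On $U_\nu$ the module $\cE$ is free with coordinates $(f,\eta_\nu)$. Projection to $f$ makes it an extension of $\cA_X$ by $\cA_X$.

Suppose that global sections generate $\cE_x$. An $A$-linear combination of them has $f(x)=1$. Choose $\nu$ so that $f$ and $\eta_1$ have level $\nu$ near $\bar V$. The function $G=\eta_{\nu+1}-fa_\nu\phi_\nu$ continues from $V$ to a bounded holomorphic function on $\Omega_\nu$ with values in some $A_m$. On $V$ it equals $\eta_1+f\sum_{\mu<\nu}a_\mu\phi_\mu$, which is bounded in $A_{n_\nu}$. By Lemma~\ref{propagate},
\[
2\pi i\,l_\nu a_\nu=G(x)-G(p_\nu)\in I(n_\nu,d_\nu).
\]
This contradicts the choice of $a_\nu$.
\end{proof}

\section{Extension across codimension three}\label{ext}

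In this section $A$ is a base ring which is a DVR. We do not assume \eqref{DN}. Let $X$ be a complex manifold of dimension $N$, let $Y$ be a closed analytic subset of codimension at least three, and let $j:X\setminus Y\to X$ be the inclusion. A coherent module $\cN$ is \emph{reflexive} if $\cN\to\cN^{**}$ is an isomorphism.

\begin{thm}\label{extension}
If $\cN$ is a reflexive coherent $\cA_{X\setminus Y}$-module, then $j_*\cN$ is a coherent $\cA_X$-module.
\end{thm}

We rely on the formal case. The sheaf $\hat\cA_X=\cO_X[[t]]$ is coherent with Noetherian local stalks, and Kashiwara and Vilonen proved the following.

\begin{thm}[{\cite[Theorem 1.6]{KV}}]\label{formal}
If $\hat\cN$ is a reflexive coherent $\hat\cA_{X\setminus Y}$-module, then $j_*\hat\cN$ is a coherent $\hat\cA_X$-module.
\end{thm}

They also passed from formal to convergent extensions when both $\cN$ and its formal extension are locally free \cite[Theorem 1.9]{KV}. In general we will approximate formal sections by convergent ones, using a reduction in the style of Kuranishi.

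We begin with some remarks. The Noetherian local rings $\cA_{X,x}\subset\hat\cA_{X,x}$ have the same completion, so the inclusion is faithfully flat. Hence $\hat\cN=\hat\cA\otimes_\cA\cN$ is reflexive and contains $\cN$. The module $\cM=j_*\hat\cN$ is coherent and torsion free.

Near any block in a chart of $X\setminus Y$, Theorem~\ref{blocks} gives a presentation of $\cN^*$. Its dual is an exact sequence
\begin{equation}\label{kernel}
0\to\cN\to\cA^a\to\cA^b .
\end{equation}
In particular $\cN/t\cN\subset\cO^a$ is torsion free. Since levels are bounded on compact sets, the identity theorem and Hartogs' extension theorem hold for $\cA$. In particular $j_*\cA_{X\setminus Y}=\cA_X$.

\begin{prop}\label{enough}
Every $y\in Y$ has a neighborhood $U$ such that finitely many sections generate $\cN$ on $U\setminus Y$.
\end{prop}

\begin{proof}
$1^\circ$. \emph{A two-dimensional slice.} Let $\Sigma$ be the union of $Y$ and the set where the coherent $\cO_X$-module $\cM/t\cM$ is not locally free. Off $Y$ this module is $\cN/t\cN$, so $\Sigma$ is analytic of codimension at least two. By Nakayama's lemma and the absence of $t$-torsion, $\cN$ is locally free off $\Sigma$, say of rank $p$.

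Choose coordinates $(z,s)\in\C^2\times\C^{N-2}$ centered at $y$ so that $y$ is isolated in $\Sigma\cap\{s=0\}$. Reflexive sheaves on a smooth surface are locally free, so the bidual of $\cM/(s,t)\cM$ is free near $y$. From now on $\Delta_r$ denotes a bidisc in $z$. After rescaling we have, near $\bar\Delta_2\times\{0\}$:
\begin{itemize}
\item $\Sigma\cap\{s=0\}=\{y\}$;
\item generators $\sigma_1,\dots,\sigma_l$ of $\cM$ and an embedding $\iota:\cM\to\hat\cA^q$;
\item a map $\kappa:\cM/(s,t)\cM\to\cO_{\C^2}^p$ which is bijective off $y$.
\end{itemize}
In the plane $s=0$ consider
\[
Z_1=\{|z_1|\le2,\ 1\le|z_2|\le2\},\qquad Z_2=\{1\le|z_1|\le2,\ |z_2|\le2\}.
\]
Adding the coordinate $1/z_2$, respectively $1/z_1$, shows that Theorem~\ref{blocks} applies to these sets. Thus $\oh^1(Z_i,(s,t)\cN)=0$, and the basis given by $\kappa$ lifts to a basis of $\cN$ near $Z_i$. A section near $Z_1\cup Z_2$ is then a pair of columns with
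\begin{equation}\label{match}
u_1=(1+E)u_2\quad\text{near }Z_1\cap Z_2,
\end{equation}
where the matrix $E$ vanishes modulo $(s,t)$.

$2^\circ$. \emph{A linear equation.} Let $L$ be the Banach space of Laurent series $\sum c_\alpha z^\alpha$, $c_\alpha\in\C^p$, with norm $\sum|c_\alpha|\omega(\alpha)$, where $\omega(\alpha)=2^{\max(\alpha_1,0)+\max(\alpha_2,0)}$. It splits into four subspaces $L_{\pm\pm}$ according to the signs of $\alpha_1,\alpha_2$, with $0$ counted as positive. Let $P_{\pm\pm}$ be the projections, and put $L_1=L_{++}\oplus L_{+-}$ and $L_2=L_{++}\oplus L_{-+}$.

A \emph{formal solution} is a solution of \eqref{match} with $u_i\in L_i[[s,t]]$. We call an element of $L[[s,t]]$ \emph{convergent} if it equals $\sum c_{\alpha\beta}z^\alpha s^\beta$ with $\sum\|c_{\alpha\beta}\|_n\omega(\alpha)\rho^{|\beta|}<\infty$ for some $n$ and some $\rho>0$. The columns of $E$ are convergent. By shrinking $\rho$ and using \eqref{small} we can make the norm of $E$ less than $1$, while keeping the norm of any given convergent series finite. Therefore $(1+P_{-+}E)^{-1}$ exists on $L_2[[s,t]]$ and preserves convergence.

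A series $u_2\in L_2[[s,t]]$ belongs to a solution exactly when both $P_{-+}$ and $P_{--}$ annihilate $(1+E)u_2$. With $v=P_{++}u_2$, the first condition says that $u_2=(1+P_{-+}E)^{-1}v$. So solutions correspond to the $v\in L_{++}[[s,t]]$ with
\[
\Psi v:=P_{--}E(1+P_{-+}E)^{-1}v=0 .
\]
The map $\Psi$ is $\C[[s,t]]$-linear and preserves convergence. The series $u_1,u_2,v$ have the same constant term in $(s,t)$.

$3^\circ$. \emph{Approximation.} Let $R=\cA_{\C^{N-2},0}$, with maximal ideal $\fn=(s,t)$ and completion $\hat R=\C[[s,t]]$. We claim that every formal solution $\hat v$ agrees with a convergent one in all degrees below any given $k$ in $(s,t)$.

A section $\sigma$ of $\cM$ near $\bar\Delta_2\times\{0\}$ gives a formal solution with constant term $\kappa(\sigma)$. The cokernel of $\kappa$ is supported at $y$. By the Nullstellensatz and the classical theorem B on $\bar\Delta_2$, there is a $d$ such that all columns of forms of degree $d$ in $z$ are such constant terms. Solutions $(u_1,u_2)$ may be multiplied by scalar power series in $z$ of finite norm. Hence every element of $L_{++}$ of order at least $d$ is the constant term of a formal solution.

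Let $f_1,\dots,f_b$ be a basis of the polynomial columns of degree less than $d$. Let $v_0$ be the part of $\hat v$ of degree less than $k$ in $(s,t)$; it is convergent. Subtract from $\hat v$, degree by degree, formal solutions multiplied by monomials in $(s,t)$ of degree at least $k$. In this way we reach a formal solution
\[
v_0+\sum c_if_i,\qquad c_i\in\fn^k\hat R .
\]
The coefficients of the $z^\alpha$ in $\Psi v_0+\sum c_i\Psi f_i=0$ form a system of linear equations over $R$ in finitely many unknowns $c_i$. As $R$ is Noetherian, it is equivalent to a finite subsystem. As $\hat R$ is faithfully flat over $R$, it has a solution with $c_i\in\fn^k$. This proves the claim.

$4^\circ$. \emph{Extension of convergent solutions.} A convergent solution is a section $\sigma'$ of $\cN$ on $(\Delta_2\setminus\bar\Delta_1)\times S$, for a small polydisc $S$. We extend it to $(\Delta_2\times S)\setminus Y$. For small $S$ we have $Y\cap(\bar\Delta_2\times S)\subset\Delta_{1/2}\times S$. This set is therefore finite over $S$, and its image $Y'$ is analytic with $\dim Y'\le N-3<\dim S$.

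For $s\notin Y'$ we have a sequence \eqref{kernel} near $\bar\Delta_2\times\{s\}$. Hartogs' theorem and the identity theorem thus extend $\sigma'$ to $\Delta_2\times(S\setminus Y')$.

Now fix $s_0\in Y'$. In the connected set of $z\in\Delta_2$ with $(z,s_0)\notin Y$, call $z$ good if $\sigma'$ extends to a neighborhood of $(z,s_0)$. The good points form a non-empty open set. Let $z_0$ be a limit of good points. Choose a ball $B$ about $z_0$ such that \eqref{kernel} holds near $\bar B\times\{s_0\}$, and a good point $z_1\in B$. Choose a vector $\zeta$ such that the circle $\{s_0+\lambda\zeta:|\lambda|=1\}$ misses $Y'$. For sufficiently small $\zeta$ the integral
\[
\frac1{2\pi i}\int_{|\lambda|=1}\sigma'(z,s+\lambda\zeta)\,\frac{d\lambda}{\lambda}
\]
is a section of $\cA^a$ on $B\times S_0$, for a small ball $S_0$ about $s_0$, and it equals $\sigma'$ near $(z_1,s_0)$. By the identity theorem it lies in $\cN$ and extends $\sigma'$. So $z_0$ is good, and hence all points are good.

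$5^\circ$. \emph{Generation.} Apply $3^\circ$ and $4^\circ$ to the generators $\sigma_i$. We obtain
\[
\sigma_i'\in\cN\bigl((\Delta_2\times S)\setminus Y\bigr)\subset\cM(\Delta_2\times S).
\]
The Taylor coefficients of $\iota(\sigma_i'-\sigma_i)$ of degree less than $k$ in $(s,t)$ vanish on $\Delta_2\setminus\bar\Delta_1$, hence on $\Delta_2$. So the germs at $y$ lie in $\fm_y^k\hat\cA_y^q$, where $\fm_y$ is the maximal ideal. For large $k$ the Artin--Rees lemma gives $\sigma_i'-\sigma_i\in\fm_y\cM_y$. By Nakayama's lemma the $\sigma_i'$ generate $\cM$ on a neighborhood $U$ of $y$. By faithful flatness they generate $\cN$ on $U\setminus Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Apply Proposition~\ref{enough} to $\cN$ and to $\cN^*$. On $U\setminus Y$ we obtain a surjection $\cA^a\to\cN$ and an injection $\cN\to\cA^b$. Their composite is a matrix over $\cA$, so it extends to $U$. Its image $\cG$ is a coherent extension of $\cN$, and so is $\cG^{**}$. Locally $\cG^{**}$ is the kernel of a map of finite free modules. Since $j_*$ is left exact and $j_*\cA=\cA$, we conclude that $j_*\cN=\cG^{**}$ on $U$.
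\end{proof}

\end{document}
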